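# C-systems from universe categories: a short proof by comma categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voevodsky attached a C-system to every universe category, showed that universe functors induce homomorphisms, and proved that every C-system arises in this way. We give a short, self-contained and constructive proof. The comma category of a universe functor is again a universe category, and its C-system is the graph of the required homomorphism. This removes every computation relating substitution to comparison isomorphisms. It also shows that the construction is a 2-functor, a point Voevodsky left for future work.

## 1. Introduction

### 1.1 Definitions

Categories have sets of objects and morphisms. We write $gf$ for "first $f$, then $g$", which is opposite to the convention of [1].

A **C-system**, or contextual category [3], is a category with the following structure.

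* Every object has a length in $\mathbb N$. There is exactly one object $1$ of length $0$, and it is final.
* Every object $X$ of length $n+1$ has a projection $p_X:X\to\mathrm{ft}X$ to an object of length $n$. We write $\mathrm{Ty}(\Gamma)$ for the set of $X$ of positive length with $\mathrm{ft}X=\Gamma$.
* For $X\in\mathrm{Ty}(\Gamma)$ and $f:\Delta\to\Gamma$ there are $f^*X\in\mathrm{Ty}(\Delta)$ and $q(f,X):f^*X\to X$ such that $p_X\,q(f,X)=f\,p_{f^*X}$ is a pullback square. They satisfy
$$\mathrm{id}^*X=X,\quad q(\mathrm{id},X)=\mathrm{id},\quad (fg)^*X=g^*f^*X,\quad q(fg,X)=q(f,X)\,q(g,f^*X).$$

For $f:\Delta\to X$ with $X$ of positive length, let $s(f):\Delta\to(p_Xf)^*X$ be the unique section of the projection such that
$$q(p_Xf,X)\,s(f)=f.\tag{1}$$
Voevodsky takes $s$ as primitive instead of requiring pullbacks. The two definitions are equivalent [2, Prop. 2.4].

A **homomorphism** is a functor preserving length, $\mathrm{ft}$, $p$, $f^*$ and $q$. It then preserves $s$, by the uniqueness in (1).

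A **universe category** is a category $\mathcal C$ with a chosen final object $1$, a morphism $\pi:\tilde U\to U$, and, for every $A:X\to U$, a chosen pullback square
$$\begin{array}{ccc}
X.A&\xrightarrow{\ v_A\ }&\tilde U\\
{\scriptstyle p_A}\downarrow&&\downarrow{\scriptstyle\pi}\\
X&\xrightarrow{\ A\ }&U.
\end{array}$$

A **universe functor** is a functor $\Phi:\mathcal C\to\mathcal C'$ together with morphisms $\phi:\Phi U\to U'$ and $\tilde\phi:\Phi\tilde U\to\tilde U'$ such that:

* $\Phi1$ is final;
* $\Phi$ takes chosen squares to pullback squares;
* $\pi'\tilde\phi=\phi\,\Phi(\pi)$ is a pullback square.

It is **strict** if $\phi,\tilde\phi$ are identities and $\Phi$ preserves $1$ and the chosen squares exactly.

### 1.2 The theorem

The following statement collects the main results of [1, §§2, 4, 5, 6].

**Theorem (Voevodsky).**

**(I)** *The contexts of a universe category $\mathcal C$, defined in §2, form a C-system $CC(\mathcal C)$ with a fully faithful functor to $\mathcal C$.*

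**(II)** *A universe functor $\Phi:\mathcal C\to\mathcal C'$ induces a homomorphism $H(\Phi):CC(\mathcal C)\to CC(\mathcal C')$. If $\Phi$ is faithful and $\phi$ is monic, then $H(\Phi)$ is injective on objects and morphisms. If $\Phi$ is fully faithful and $\phi$ is invertible, then $H(\Phi)$ is an isomorphism. In particular, up to a specified isomorphism, $CC(\mathcal C)$ does not depend on the choice of final object and pullbacks.*

**(III)** *Every C-system $\mathcal D$ is isomorphic to $CC(\mathcal E)$ for a universe category $\mathcal E$. One may take for $\mathcal E$ the presheaves on $\mathcal D$ with their standard pullbacks. One may also construct $\mathcal E$ without a Grothendieck universe.*

**(IV)** *Every category with a chosen final object and chosen pullbacks is equivalent to the underlying category of a C-system.*

### 1.3 Previous proofs

The difficulty lies in (II) and (III). A homomorphism must preserve structure exactly, whereas universe functors and the Yoneda embedding preserve it only up to isomorphism.

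Voevodsky [1] proves (II) by defining $H(\Phi)$ and a family of comparison isomorphisms by simultaneous recursion, and then checking the homomorphism axioms one by one. The main computation is compatibility with $q$. For (III) he uses a second such recursion, with a second computation for $q$. A third computation, using diagonals and their behaviour under substitution, shows that presheaves meet its hypotheses.

Kapulkin and Lumsdaine [4, §1.3] state (I), independence of choices, and the presheaf case of (III), leaving the verifications to the reader.

The most economical other route that I know passes through categories with attributes and categories with families. The contextual core is functorial for strict morphisms [5, Prop. 4.4], which corresponds to §2 below. Two further theorems are then needed:

* Pseudo maps with contextual source can be replaced by strict ones (Ahrens, Lumsdaine and North [6]).
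* Categories with attributes give categories with families (Hofmann [7]; Ahrens, Lumsdaine and Voevodsky [8], who sketch this direction and refer to a formalization for the details).

These two theorems contain the work of (II) and (III).

### 1.4 What is new

The theorem and the objects it concerns are Voevodsky's. The contribution here is the proof, which quotes neither of the two theorems above nor any lemma of [1]. There are three simplifications.

1. **No strictification.** We replace $\Phi$ by the two projections $L,R$ of its comma category. These are already strict, so they induce homomorphisms $L_*,R_*$, and we put $H(\Phi)=R_*L_*^{-1}$. No homomorphism axiom remains to be checked. One formula, (4), gives the invertibility of $L_*$ and both criteria in (II).
2. **No second comparison.** For (III) we adjoin the objects of $\mathcal D$ to the presheaves and choose the pullbacks over them inside $\mathcal D$. The contexts are then just the objects of $\mathcal D$. This treats all three of Voevodsky's solutions at once, and also gives (IV).
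3. **No diagonals.** Functoriality of the presheaf of terms, its universal property and its compatibility with $q$ all come from the single identity (6).

Thus the two simultaneous recursions and the three computations for $q$ disappear. In their place we check that pullbacks in a comma category are componentwise, and that one map is a pullback of an isomorphism.

Representing a weak morphism by a span of strict ones is a known technique in two-dimensional algebra; see Bourke [9]. Comma categories are familiar in type theory as gluing [10]. Avrillon et al. [11, App. A.3] use the same comma category, with a distinguished morphism, for cartesian categories with an exponentiable map. To my knowledge the technique has not been used to prove this theorem.

We assume only the Yoneda lemma and elementary facts about pullbacks. As in [1], neither the axiom of choice nor excluded middle is used.

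## 2. Contexts and strict functors

This section is standard, and is included for completeness.

**Proof of (I).** Define **contexts** $\Gamma$ and their **realizations** $|\Gamma|\in\mathcal C$ by recursion on length. The empty context has realization $1$. If $\Gamma$ is a context and $A:|\Gamma|\to U$, then $(\Gamma,A)$ is a context with realization $|\Gamma|.A$.

The morphisms $\Delta\to\Gamma$ of $CC(\mathcal C)$ are the morphisms $|\Delta|\to|\Gamma|$, so realization is fully faithful. Put $\mathrm{ft}(\Gamma,A)=\Gamma$ and $p_{(\Gamma,A)}=p_A$. Thus $\mathrm{Ty}(\Gamma)$ is identified with $\mathcal C(|\Gamma|,U)$.

For $f:\Delta\to\Gamma$ put $f^*(\Gamma,A)=(\Delta,Af)$, and let $q(f,(\Gamma,A))$ be the unique $q$ with
$$p_A\,q=f\,p_{Af},\qquad v_A\,q=v_{Af}.\tag{2}$$
Its square, pasted to the chosen square of $A$, is the chosen square of $Af$. So it is a pullback in $\mathcal C$, and hence in $CC(\mathcal C)$.

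The identity solves (2) for $f=\mathrm{id}$. If $q$ solves (2) for $(f,A)$ and $q'$ solves it for $(g,Af)$, then $qq'$ solves it for $(fg,A)$. The remaining axioms follow by uniqueness. ∎

A strict functor $S$ acts on contexts and their morphisms by
$$S_*(A_1,\dots,A_n)=(SA_1,\dots,SA_n),\qquad S_*f=Sf.$$
We have $|S_*\Gamma|=S|\Gamma|$, and $S$ preserves the equations (2). So $S_*$ is a homomorphism. Clearly $(ST)_*=S_*T_*$.

**Lemma.** *Let $F$ be a homomorphism of C-systems. If all the maps*
$$\mathrm{Hom}(\Delta,\Gamma)\to\mathrm{Hom}(F\Delta,F\Gamma),\qquad \mathrm{Ty}(\Gamma)\to\mathrm{Ty}(F\Gamma)$$
*are injective, then $F$ is injective on objects and morphisms. If they are all bijective, then $F$ is an isomorphism.*

**Proof.** The objects of length $n+1$ form the disjoint union of the sets $\mathrm{Ty}(\Gamma)$ with $\Gamma$ of length $n$. By induction $F$ is injective, respectively bijective, on objects, and hence on morphisms. The inverse of a bijective homomorphism preserves the same operations. ∎

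## 3. Proof of (II): the graph of a universe functor

Let $\mathcal G=\mathcal G_\Phi$ be the comma category $\Phi\downarrow\mathcal C'$. Its objects are triples $(X,X',\alpha:\Phi X\to X')$. A morphism $(X,X',\alpha)\to(Y,Y',\beta)$ is a pair $(f:X\to Y,\ f':X'\to Y')$ with $f'\alpha=\beta\,\Phi(f)$. Let $L:\mathcal G\to\mathcal C$ and $R:\mathcal G\to\mathcal C'$ be the projections.

**Step 1. $\mathcal G$ is a universe category, and $L$ and $R$ are strict.**

The final object is $(1,1',!)$, where $!$ is the unique map. The universe is
$$(\pi,\pi'):(\tilde U,\tilde U',\tilde\phi)\to(U,U',\phi).$$
Given $(A,A'):(X,X',\alpha)\to(U,U',\phi)$, we have $A'\alpha\,\Phi(p_A)=\phi\,\Phi(\pi v_A)=\pi'\tilde\phi\,\Phi(v_A)$. So there is a unique $\alpha^+:\Phi(X.A)\to X'.A'$ with
$$p_{A'}\,\alpha^+=\alpha\,\Phi(p_A),\qquad v_{A'}\,\alpha^+=\tilde\phi\,\Phi(v_A).\tag{3}$$
These equations say that $(p_A,p_{A'})$ and $(v_A,v_{A'})$ are morphisms out of $(X.A,X'.A',\alpha^+)$. We take them as the chosen square of $(A,A')$.

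This square is a pullback. A cone with vertex $(Z,Z',\gamma)$ and legs $(a,a'),(b,b')$ induces unique maps $h:Z\to X.A$ and $h':Z'\to X'.A'$. They satisfy $h'\gamma=\alpha^+\Phi(h)$: composing with $p_{A'}$ and $v_{A'}$ turns this into $a'\gamma=\alpha\,\Phi(a)$ and $b'\gamma=\tilde\phi\,\Phi(b)$, which hold because the legs are morphisms.

**Step 2. If $(X,X',\alpha)$ realizes a context of $\mathcal G$, then $\alpha$ is invertible.**

For the empty context, $\alpha$ is a map between final objects. For the inductive step consider
$$\begin{array}{ccccc}
\Phi(X.A)&\xrightarrow{\ \alpha^+\ }&X'.A'&\xrightarrow{\ v_{A'}\ }&\tilde U'\\
{\scriptstyle\Phi(p_A)}\downarrow&&\downarrow{\scriptstyle p_{A'}}&&\downarrow{\scriptstyle\pi'}\\
\Phi X&\xrightarrow{\ \alpha\ }&X'&\xrightarrow{\ A'\ }&U'.
\end{array}$$
The outer rectangle has top $\tilde\phi\,\Phi(v_A)$ and bottom $\phi\,\Phi(A)$. By the definition of a universe functor it is a composite of two pullback squares. Since the right square is a pullback, so is the left. Thus $\alpha^+$ is a pullback of the isomorphism $\alpha$, and is invertible.

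**Step 3. Conclusion.**

Let $W=(X,X',\alpha)$ realize a context, and let $V=(Y,Y',\beta)$ be any object of $\mathcal G$. By Step 2,
$$\mathcal G(W,V)=\{\,(f,\ \beta\,\Phi(f)\,\alpha^{-1})\ :\ f\in\mathcal C(X,Y)\,\}.\tag{4}$$
So $L:\mathcal G(W,V)\to\mathcal C(X,Y)$ is bijective. The map $R:\mathcal G(W,V)\to\mathcal C'(X',Y')$ is injective if $\Phi$ is faithful and $\beta$ is monic. It is bijective if $\Phi$ is fully faithful and $\beta$ is invertible.

Every hom-set of $CC(\mathcal G)$ has the form (4) with $\beta$ invertible. Every set $\mathrm{Ty}(\Gamma)$ of $CC(\mathcal G)$ has the form (4) with $\beta=\phi$. By the Lemma, $L_*$ is an isomorphism, and $R_*$ is injective or an isomorphism under the respective hypotheses of (II). Therefore
$$H(\Phi):=R_*L_*^{-1}$$
has the stated properties. For independence of choices, take $\Phi,\phi,\tilde\phi$ to be identities. ∎

**Remark.** This is exactly Voevodsky's homomorphism. Write $H=H(\Phi)$, and let $(|\Gamma|,|H\Gamma|,\alpha_\Gamma)$ be the realization of $L_*^{-1}\Gamma$. By (4),
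$$H(\Gamma,A)=(H\Gamma,\ \phi\,\Phi(A)\,\alpha_\Gamma^{-1}),\qquad H(f:\Delta\to\Gamma)=\alpha_\Gamma\,\Phi(f)\,\alpha_\Delta^{-1}.$$
These formulas and (3) are his defining equations, with his $\psi(\Gamma)$ equal to $\alpha_\Gamma^{-1}$.

## 4. Proofs of (III) and (IV)

### 4.1 Adjoining the base to its presheaves

Let $\mathcal B$ be a category with a final object $1$ and Yoneda embedding $y$. Let $\pi:\tilde U\to U$ be a map of presheaves on $\mathcal B$. Call a universe category $\mathcal E$ a **host** for $\pi$ if:

* its objects name presheaves on $\mathcal B$, with repetitions allowed, and its morphisms are all the natural transformations between them;
* its universe is $\pi$;
* its final object is a final presheaf, and its chosen squares are pullbacks of presheaves.

One host is the category of all presheaves with values in a large enough Grothendieck universe, with the standard pullbacks.

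Another host needs no Grothendieck universe. Its set of objects is $\coprod_nE_n$, where $E_0$ consists of names for the final presheaf, $U$ and $\tilde U$. The set $E_{n+1}$ consists of the pairs $(P,A)$ with $P\in E_n$ and $A:P\to U$. Such a pair names the pointwise pullback $P\times_U\tilde U$ and serves as $P.A$.

Now suppose that for each $\Gamma\in\mathcal B$ and $A\in U(\Gamma)$ we are given a morphism $p_A:\Gamma.A\to\Gamma$ of $\mathcal B$ and a pullback of presheaves
$$\begin{array}{ccc}
y(\Gamma.A)&\xrightarrow{\ v_A\ }&\tilde U\\
{\scriptstyle y(p_A)}\downarrow&&\downarrow{\scriptstyle\pi}\\
y\Gamma&\xrightarrow{\ A\ }&U.
\end{array}\tag{5}$$
(These are the data of a category with families in the form due to Fiore and Awodey; see [8].)

Enlarge any host $\mathcal E$ to a host $\mathcal E^+$ with objects $\mathrm{Ob}\,\mathcal B\sqcup\mathrm{Ob}\,\mathcal E$, where $\Gamma\in\mathcal B$ names $y\Gamma$. Choose $1\in\mathcal B$ as its final object. Choose the squares (5) over objects of $\mathcal B$, and keep the old squares over objects of $\mathcal E$. The union is disjoint, so this definition by cases is constructive.

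By the Yoneda lemma, $\mathcal B$ is a full subcategory of $\mathcal E^+$. It contains the chosen final object and is closed under $\Gamma\mapsto\Gamma.A$. Hence:

**(a)** Realization is a fully faithful functor $CC(\mathcal E^+)\to\mathcal B$.

The inclusion $\mathcal E\to\mathcal E^+$ is a fully faithful universe functor with $\phi,\tilde\phi$ identities. Hence, by (II):

**(b)** $CC(\mathcal E)\cong CC(\mathcal E^+)$.

### 4.2 Proof of (III)

Let $\mathcal D$ be a C-system. For $X\in\mathrm{Ty}(\Gamma)$, $g:\Delta\to\Gamma$ and $e:\Theta\to g^*X$ we have
$$s(q(g,X)\,e)=s(e).\tag{6}$$
This is one of Voevodsky's axioms for $s$ [2, Def. 2.3]. To derive it from our definition, put $k=p_{g^*X}\,e$, so that $p_X\,q(g,X)\,e=gk$. Then $s(e)$ is a section of the projection of $k^*g^*X=(gk)^*X$, and
$$q(gk,X)\,s(e)=q(g,X)\,q(k,g^*X)\,s(e)=q(g,X)\,e.$$
So (6) follows from the uniqueness in (1).

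The sets $\mathrm{Ty}(\Gamma)$ form a presheaf under the operations $f^*$. Let $\mathrm{Tm}(\Gamma)$ be the set of all sections $t:\Gamma\to X$ of the projections $p_X$ with $X\in\mathrm{Ty}(\Gamma)$, and put $\pi(t)=X$. Since $q(\mathrm{id},X)=\mathrm{id}$, we have $s(t)=t$.

Define the restriction of $t$ along $h:\Delta\to\Gamma$ by $t\cdot h=s(th)$. By (6) and (1), every $f$ with codomain of positive length satisfies
$$s(f)\cdot h=s(s(f)\,h)=s(fh).\tag{7}$$
So $t\cdot\mathrm{id}=t$ and $(t\cdot h)\cdot k=s(thk)=t\cdot(hk)$, and $\mathrm{Tm}$ is a presheaf. The map $\pi:\mathrm{Tm}\to\mathrm{Ty}$ is natural because $s(th)$ has codomain $h^*X$.

For $X\in\mathrm{Ty}(\Gamma)$ put $\Gamma.X=X$, with its given projection, and define
$$v_X:yX\to\mathrm{Tm},\qquad f\mapsto s(f).$$
This is natural by (7). The square (5) is a pullback, since at each $\Delta$ the map
$$\mathcal D(\Delta,X)\to\{(g,t)\in\mathcal D(\Delta,\Gamma)\times\mathrm{Tm}(\Delta):\pi(t)=g^*X\},\qquad f\mapsto(p_Xf,\ s(f))$$
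has inverse $(g,t)\mapsto q(g,X)\,t$. Indeed, one composite is the identity by (1). The other is the identity because $p_X\,q(g,X)\,t=g$ and, by (6), $s(q(g,X)\,t)=s(t)=t$.

So §4.1 applies with $\mathcal B=\mathcal D$ and any host $\mathcal E$. Realization $CC(\mathcal E^+)\to\mathcal D$ sends $(\Gamma,X)$ to $X$, for $X\in\mathrm{Ty}(|\Gamma|)$. It therefore preserves length, $\mathrm{ft}$, $p$ and $f^*$, and is bijective on each $\mathrm{Ty}(\Gamma)$.

It also preserves $q$, because the morphism $q(f,X)$ of $\mathcal D$ satisfies (2): the first equation is an axiom, and the second is exactly (6). By (a) and the Lemma, realization is an isomorphism. By (b),
$$CC(\mathcal E)\cong CC(\mathcal E^+)\cong\mathcal D.\qquad∎$$

The two hosts described in §4.1 give the first and third constructions of [1, §5]. The second construction there is a host for a map isomorphic to $\pi$. The proof covers it too, after composing the squares (5) with that isomorphism.

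### 4.3 Proof of (IV)

Let $\mathcal B$ have a chosen final object and chosen pullbacks. As in [1, §6], let $\pi$ be the coproduct of the maps $y(g):yZ\to yY$ over all morphisms $g:Z\to Y$ of $\mathcal B$.

An element of $U(\Gamma)$ is a pair $(g:Z\to Y,\ f:\Gamma\to Y)$, and the pullback of $\pi$ along it is $y(\Gamma\times_YZ)$. This provides the squares (5). By (a), realization $CC(\mathcal E^+)\to\mathcal B$ is fully faithful.

For $Z\in\mathcal B$, the pair $(Z\to1,\ \mathrm{id}_1)$ defines a context of length one. Its realization is $1\times_1Z$, whose projection to $Z$ is an isomorphism. So realization is an equivalence, and these contexts and isomorphisms specify a quasi-inverse without choice. ∎

This completes the proof of the theorem.

## 5. Complement: 2-functoriality

In the introduction to [1], Voevodsky expects $CC$ to extend to a functor from the 2-category of universe categories to the 1-category of C-systems. The graph construction gives a short proof. I claim no priority for the statement, which is close to the 2-categorical results of [6].

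The composite of universe functors $(\Phi,\phi,\tilde\phi):\mathcal C\to\mathcal C'$ and $(\Psi,\psi,\tilde\psi):\mathcal C'\to\mathcal C''$ is $(\Psi\Phi,\ \psi\,\Psi(\phi),\ \tilde\psi\,\Psi(\tilde\phi))$. Every pullback of $\pi'$ is isomorphic to a chosen one, and so is preserved by $\Psi$. Pasting and cancelling pullbacks then shows that the composite is a universe functor.

A **2-cell** $\Phi_1\to\Phi_2$ is a natural transformation $\tau$, not necessarily invertible, with $\phi_2\tau_U=\phi_1$ and $\tilde\phi_2\tau_{\tilde U}=\tilde\phi_1$.

**Proposition.** *We have $H(\mathrm{id})=\mathrm{id}$ and $H(\Psi\Phi)=H(\Psi)H(\Phi)$. If there is a 2-cell $\Phi_1\to\Phi_2$, then $H(\Phi_1)=H(\Phi_2)$.*

**Proof.** Let $S:\mathcal K\to\mathcal C$ and $S':\mathcal K\to\mathcal C'$ be strict. Let $\theta:\Phi S\to S'$ be natural, with components $\phi$ and $\tilde\phi$ at the universe of $\mathcal K$. The functor $T:\mathcal K\to\mathcal G_\Phi$ given by $X\mapsto(SX,S'X,\theta_X)$ is strict, because naturality of $\theta$ at $p_A$ and $v_A$ is (3). Since $LT=S$ and $RT=S'$,
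$$H(\Phi)\,S_*=S'_*.\tag{8}$$

For the identity, take $S,S',\theta$ to be identities.

For a 2-cell $\tau$, take $\mathcal K=\mathcal G_{\Phi_2}$ with its projections $L,R$, and put $\theta_{(X,X',\alpha)}=\alpha\tau_X$. Then (8) gives $H(\Phi_1)L_*=R_*$, so $H(\Phi_1)=H(\Phi_2)$.

For a composite, let $L,R$ be the projections of $\mathcal G_\Phi$, and let $L',R'$ be those of $\mathcal K=\mathcal G_{\Psi R}$. An object of $\mathcal K$ consists of objects $X,X',X''$ and maps $\alpha:\Phi X\to X'$ and $\beta:\Psi X'\to X''$. Apply (8) to $\Psi$ with $\theta=\beta$, and to $\Psi\Phi$ with $\theta=\beta\,\Psi(\alpha)$. This gives
$$H(\Psi)\,R_*L'_*=R'_*=H(\Psi\Phi)\,L_*L'_*.$$
Both $L'_*$ and $L_*$ are isomorphisms by §3, so $H(\Psi\Phi)=H(\Psi)R_*L_*^{-1}=H(\Psi)H(\Phi)$. ∎
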